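\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The exact minimum number of clique-saturating edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-edge of a $K_{p+1}$-free graph is saturating if adding it creates a copy of $K_{p+1}$.
Let $f_{p+1}(n,m)$ be the least number of saturating edges in a $K_{p+1}$-free graph with $n$ vertices and $m$ edges.
He, Ma, Ma and Ye found the asymptotic value of $f_{p+1}(n,\ex(n,K_p)+1)$ for fixed $p$.
We determine it exactly for all $n\ge p\ge3$.
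A blow-up of the Balogh--Liu graph is optimal, apart from an explicit list of cases with $n\le 6p$ in which it can be beaten by one.
For all $n$, $p$ and $m$, we show that these blow-ups come within $\fl{n/p}-1$ of the minimum, and that they attain it when $m\le \ex(n,K_{p+1})-100(n/p)^{3/2}$.
The error bound and the exponent $3/2$ are best possible.
We also give a negative answer to a question of He, Ma, Ma and Ye on the structure of the extremal graphs.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph with no copy of $F$.
By Tur\'an's theorem \cite{T}, $\ex(n,K_{s+1})$ equals the number $t_s(n)$ of edges of the balanced complete $s$-partite graph $T_s(n)$.
We write $q_s(n)=\binom n2-t_s(n)$ for the number of non-edges of this graph.

A non-edge of a $K_{p+1}$-free graph $G$ is a \emph{saturating edge} if adding it creates a copy of $K_{p+1}$.
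Among the graphs in which every non-edge is saturating, Tur\'an's theorem identifies the densest, and Zykov \cite{Z} and Erd\H os, Hajnal and Moon \cite{EHM} identified the sparsest.
Here we prescribe the number of edges and ask how few non-edges can be saturating.
Let $f_{p+1}(G)$ be the number of saturating edges of $G$, and let $f_{p+1}(n,m)$ be its minimum over all $K_{p+1}$-free graphs with $n$ vertices and $m$ edges.
A graph attaining this minimum is \emph{extremal}.

For $p\ge3$, subgraphs of $T_{p-1}(n)$ have no saturating edges, so the problem begins at $m=\ex(n,K_p)+1$.
For $p=3$, Erd\H os and Tuza (see \cite{E}) showed that the minimum is already quadratic there, and conjectured that it is $(1+o(1))n^2/16$.
Balogh and Liu \cite{BL} proved that it is in fact $(1+o(1))2n^2/33$.
They proposed a formula for larger cliques, which He, Ma, Ma and Ye established.

\begin{thm}[He--Ma--Ma--Ye \cite{HMMY}]\label{thm:HMMY}
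For every fixed $p\ge3$,
$f_{p+1}(n,\ex(n,K_p)+1)=\Big(\frac{2(p-2)^2}{p(4p^2-11p+8)}+o(1)\Big)n^2$.
\end{thm}

Their proof leaves an error of order $n$.
They asked for $f_{p+1}(n,m)$ throughout the range $t_{p-1}(n)<m\le t_p(n)$.
They also asked whether the extremal graphs always arise by deleting $O(n)$ edges from a blow-up of the graph $B_p$ used by Balogh and Liu, which is defined in Section~\ref{sec:con}.
Wang, Yang and Zheng \cite{WYZ} determined $f_{p+1}(n,m)$ up to an error $O_p(n)$ in the whole range, and solved the analogous problem for triangles exactly.
Qi \cite{Q} found the exact value for $t_p(n)-\fl{n/p}\le m\le t_p(n)$ and $n\ge 2p+1$.
Chen and He studied versions with a minimum degree condition \cite{CH1} and with other forbidden graphs \cite{CH2}.

Our main result determines the quantity in Theorem~\ref{thm:HMMY} exactly, with no assumption on the size of $n$ or $p$.

\begin{thm}\label{thm:main}
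For all integers $n\ge p\ge 3$,
\[
f_{p+1}\big(n,\ex(n,K_p)+1\big)=\min_{1\le x\le n/p}\left\{\binom x2+q_{p-1}\left(\left\lceil\frac{t_{p-1}(n)-t_{p-1}(n-x)+1}{x}\right\rceil\right)\right\},
\]
where $x$ runs over integers, except in the following cases:
\[
n=2p;\qquad n=kp\ \text{ with } k\in\{4,5,6\}\text{ and }p>k;\qquad n=p^2\ \text{ with }p\in\{3,4\}.
\]
In these cases the left side is exactly one less than the right side.
\end{thm}

Thus in the original problem of Erd\H os and Tuza the formula holds for every $n\ge3$ other than $6$ and $9$.
Theorem~\ref{thm:main} also gives the linear term in Theorem~\ref{thm:HMMY}, which turns out to depend on the parity of $p$.

\begin{cor}\label{cor:lin}
Let $p\ge3$. Put $\kappa=2$ if $p$ is odd and $\kappa=4$ if $p$ is even. Then
\[
f_{p+1}\big(n,\ex(n,K_p)+1\big)=\frac{2(p-2)^2}{p(4p^2-11p+8)}\,n^2-\frac{(p-2)(2p^2-3p-\kappa)}{p(4p^2-11p+8)}\,n+O_p(1).
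\]
\end{cor}

The lower and upper bounds in \cite{HMMY} correspond to $\kappa=0$ and $\kappa=2p-4$. Neither is sharp for $p\ge5$.

We now turn to general $m$. Throughout the paper,
\[
n\ge p\ge3,\qquad r=p-1,\qquad k=\fl{n/p},\qquad t_r(n)<m\le t_p(n),\qquad d=t_p(n)-m.
\]
Call a pair of integers $(x,y)$ \emph{feasible} if $1\le x\le k$, $0\le y\le n-x$ and $t_r(n-x)+xy\ge m$. Put
\[
c(x,y)=\binom x2+q_r(y),\qquad \phi=\phi_p(n,m)=\min\{c(x,y):(x,y)\text{ is feasible}\}.
\]
This is the upper bound that we obtain from blow-ups of $B_p$.

\begin{thm}\label{thm:all}
The following hold for all $n$, $p$ and $m$ as above.
\begin{itemize}
\item[(i)] $\phi-(k-1)\le f_{p+1}(n,m)\le\phi$.
\item[(ii)] If $d\ge100k^{3/2}$, then $f_{p+1}(n,m)=\phi$.
\item[(iii)] If $(j-1)k\le d\le jk-18j^2$ for an integer $j\ge1$, then $f_{p+1}(n,m)=\phi=q_p(n-j+1)$.
\end{itemize}
\end{thm}

The restrictions in Theorem~\ref{thm:all} are necessary, because blow-ups of $B_p$ are not always optimal.

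\begin{thm}\label{thm:sharp}
Let $n=pk$ and $d=jk-j^2/2$, where $j$ is even and $2\le j\le k$.
\begin{itemize}
\item[(i)] $f_{p+1}(n,m)\le\phi-(k-1)+j(j-2)/2$.
\item[(ii)] If $18j^2\le k$, then no extremal graph can be obtained from a blow-up of $B_p$ by deleting fewer than $jk/(32p)$ edges.
\end{itemize}
\end{thm}

Taking $j=2$ shows that the lower bound in Theorem~\ref{thm:all}(i) is attained whenever $p$ divides $n$ and $n\ge 2p$.
Taking $j=2\fl{\sqrt{k/2}}$ shows that the constant $100$ cannot be replaced by one below $\sqrt2$.
Likewise $18j^2$ cannot be replaced by $j^2/2$.
Finally, part (ii) with $j$ of order $\sqrt k$ shows that $\Omega_p(n^{3/2})$ deletions may be needed.
So the structural question of \cite{HMMY} has a negative answer for every $p\ge3$.

We identify cliques and induced subgraphs with their vertex sets, and write $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.
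As usual $\binom z2=z(z-1)/2$ for all real $z$.

Section~\ref{sec:con} contains the constructions.
In Section~\ref{sec:ded} we deduce Theorem~\ref{thm:main} and the first two parts of Theorem~\ref{thm:all} from a bound in terms of clique packings, which is proved in Section~\ref{sec:pack}.
Section~\ref{sec:top} treats $m$ close to $t_p(n)$, and Section~\ref{sec:rem} describes what remains open.
Two calculations, including the proof of Corollary~\ref{cor:lin}, are in the appendices.

\section{The constructions for the upper bounds}\label{sec:con}

We first record some identities.
The number $q_s(n)$ is the minimum of $\sum_{i=1}^s\binom{n_i}2$ over nonnegative integers with sum $n$.
For integers $x,a\ge0$,
\begin{equation}\label{eq:q}
q_s(a+1)-q_s(a)=\fl{a/s},\qquad q_s(sx+a)=s\binom x2+xa+q_s(a).
\end{equation}
If $b\ge0$ is an integer and $rb\le a\le r(b+1)$, then
\begin{equation}\label{eq:qb}
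q_r(a)=ba-r\binom{b+1}2.
\end{equation}
For $0\le x\le k$ let $E(x)=t_r(n-x)+x(n-x)=\binom n2-c(x,n-x)$.
Then $E(0)=t_r(n)$, $E(k)=t_p(n)$, and for $x<k$,
\begin{equation}\label{eq:E}
E(x+1)-E(x)=\fl{(n-px-1)/r}.
\end{equation}
For $x=k-l$ this lies between $l+\fl{(l-1)/r}$ and $2l$.
Hence $\eps(i):=t_p(n)-E(k-i)$ satisfies
\begin{equation}\label{eq:eps}
\binom{i+1}2+q_r(i)\le\eps(i)\le i(i+1),
\end{equation}
with equality on the left when $n=pk$.
If $1\le x\le k$, $y\ge0$ and $u=n-x-y\ge0$, then
\begin{equation}\label{eq:feas}
(x,y)\text{ is feasible}\iff\eps(k-x)+xu\le d.
\end{equation}
When $m=t_r(n)+1$, we have $E(x)\ge m$ for all $1\le x\le k$. So in that case the right side in Theorem~\ref{thm:main} is $\phi$.

If $G'$ is a spanning subgraph of a $K_{p+1}$-free graph $G$, then every saturating edge of $G'$ is a saturating edge of $G$.
It therefore suffices to construct graphs with at least $m$ edges.

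\medskip\noindent\textbf{Blow-ups of $B_p$} \cite{BL,HMMY}\textbf{.}
Such a graph has independent classes $V_0,V_1,\dots,V_r$ and $U_1,\dots,U_r$, some of which may be empty.
The sets $V_i\cup U_i$ for $1\le i\le r$ span a complete $r$-partite graph, and $V_0$ is joined to $V_1\cup\dots\cup V_r$.
There are no other edges; $B_p$ itself is the case in which all classes are singletons.
The graph is $p$-partite, and every $p$-clique has one vertex in each of $V_0,\dots,V_r$.
Both ends of a saturating edge lie in $p$-cliques, so they lie in the same $V_i$.

Given a feasible pair $(x,y)$, take $|V_0|=x$ and let the sets $V_i\cup U_i$ be the parts of $T_r(n-x)$.
Let $V_1,\dots,V_r$ have total size $y$ and be as equal as possible.
This graph has $t_r(n-x)+xy\ge m$ edges and at most $c(x,y)$ saturating edges. Hence $f_{p+1}(n,m)\le\phi$.

\medskip
For the next two constructions let $n=pk$, and let $P_1,\dots,P_p$ be the parts of $T_p(n)$.
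Each construction deletes some number $D$ of edges from $T_p(n)$ and leaves at most $q_p(n)-D$ saturating edges.

\medskip\noindent\textbf{Splitting two parts.}
Let $k=k_1+\dots+k_s$. Between $P_1$ and $P_2$ keep only a disjoint union of the graphs $K_{k_i,k_i}$.
(Such unions solve the triangle problem in \cite{WYZ}.)
This deletes $D=2\sum_{i<l}k_ik_l$ edges.
There are $D$ pairs inside $P_1$ or $P_2$ whose ends lie in different components of the union.
The common neighborhood of such a pair meets only $p-2$ parts, so the pair is not saturating.

\medskip\noindent\textbf{Detaching a cycle.}
Let $2\le\ell\le p$ and choose $u_i\in P_i$ for $1\le i\le\ell$, with indices modulo $\ell$.
Delete all edges between $u_i$ and $P_{i+1}\setminus\{u_{i+1}\}$, so that $D=\ell(k-1)$.
(For $\ell=p=3$ this is a blow-up of the prism, familiar from the problem on books \cite{BN}.)
Let $w\in P_i\setminus\{u_i\}$.
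An $r$-clique in the common neighborhood of $u_i$ and $w$ would have to contain $u_{i+1},u_{i+2},\dots,u_{i-1}$ in turn, but $u_{i-1}$ is not adjacent to $w$.
So the $D$ pairs $u_iw$ are not saturating.

\medskip
If $n=pk$ and $m=t_r(n)+1$, then $d=\binom{k+1}2+q_r(k)-1$ by \eqref{eq:eps}.
In each exceptional case of Theorem~\ref{thm:main}, one of these constructions has $D=d$:
\begin{center}
\begin{tabular}{c|cccccc}
case&$k=2$&$k=p=3$&$k=p=4$&$k=4<p$&$k=5<p$&$k=6<p$\\\hline
$d$&2&6&10&9&14&20\\
graph&$1+1$&$\ell=3$&$2+1+1$&$\ell=3$&$3+1+1$&$\ell=4$
\end{tabular}
\end{center}
So in all these cases
\begin{equation}\label{eq:exc}
f_{p+1}(n,m)\le q_p(n)-d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Note that $d\le k^2/2<\eps(k)$, so $m>t_r(n)$.
Splitting with $k=(k-j/2)+j/2$ gives $D=d$, so \eqref{eq:exc} holds here too.
If $u=n-x-y\ge j$ and $i=k-x$, then
\[
\eps(i)+xu\ge\binom{i+1}2+(k-i)j\ge jk-\binom j2>d.
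\]
Thus every feasible pair has $x+y\ge n-j+1$. It follows that
\begin{equation}\label{eq:gap}
\phi\ge q_p(n-j+1)\ge q_p(n)-(j-1)(k-1)=q_p(n)-d+(k-1)-j(j-2)/2.
\end{equation}
Together with \eqref{eq:exc}, this proves the claim.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:all}(i), (ii)}\label{sec:ded}

For $1\le x\le k$ define
\begin{gather*}
Z(x)=m-t_r(n-x)-rx^2,\qquad X(x)=p\binom x2+Z(x),\\
a_x=\lceil Z(x)/x\rceil,\qquad y_x=rx+a_x,\qquad g_x=xa_x-Z(x),\qquad b_x=\fl{a_x/r}.
\end{gather*}
Then $0\le g_x\le x-1$ and $t_r(n-x)+xy_x=m+g_x$.
So $(x,y_x)$ is feasible provided that $y_x\le n-x$. By \eqref{eq:q},
\begin{equation}\label{eq:c}
c(x,y_x)=X(x)+g_x+q_r(a_x)\qquad\text{if }a_x\ge0.
\end{equation}
Also $Z(x)=m-E(x)+x(n-px)$. In particular, $X(k)=q_p(n)-d$ when $n=pk$.

From now on, $G$ is a $K_{p+1}$-free graph with $n$ vertices and $m$ edges, and $f(G)=f_{p+1}(G)$.
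Let $\nu$ be the largest number of vertex-disjoint $p$-cliques in $G$. By Tur\'an's theorem, $1\le\nu\le k$.
In this section we assume the following result.

\begin{thm}\label{thm:pack}
The pair $(\nu,y_\nu)$ is feasible, and the following hold.
\begin{itemize}
\item[(i)] $f(G)\ge X(\nu)$.
\item[(ii)] If $a_\nu\ge0$, then $f(G)\ge\min\{c(\nu,y_\nu),\,X(\nu)+q_r(a_\nu+1)\}$.
\item[(iii)] If $b_\nu\ge10\sqrt\nu$, then $f(G)\ge c(\nu,y_\nu)$.
\item[(iv)] If $n=3p$, $\nu=3$ and $d=5$, then $f(G)>X(3)$.
\end{itemize}
\end{thm}

Put $\Delta(h)=h-1-\fl{(h-1)/r}-r$.
Since $t_r(N+1)-t_r(N)=N-\fl{N/r}$, we have
\begin{equation}\label{eq:Delta}
X(x+1)-X(x)=\Delta(n-px).
\end{equation}
The function $\Delta$ is nondecreasing, with $\Delta(p)=-1$, $\Delta(p+1)=0$ and $\Delta(2p)=r-1$.
When $a_\nu<0$, we use this to pass to a smaller value of $x$.

\begin{lem}\label{lem:neg}
If $a_\nu<0$, then there is $\mu$ with $1\le\mu<\nu$ and $0\le a_\mu\le r$.
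The pair $(\mu,y_\mu)$ is feasible and $X(\nu)\ge X(\mu)-1$.
Moreover, $X(\nu)\ge X(\mu)$ unless $n=p\nu$.
\end{lem}

\begin{proof}
As $m>t_r(n)$, we have $Z(1)\ge1+\Delta(n)\ge0$.
Let $\mu<\nu$ be largest with $a_\mu\ge0$. Then $Z(\mu+1)\le-(\mu+1)$, and so
\[
Z(\mu)=Z(\mu+1)+p\mu-\Delta(n-p\mu)\le r\mu.
\]
Thus $a_\mu\le r$ and $y_\mu\le r(\mu+1)\le n-\mu$.
Finally, sum \eqref{eq:Delta} over $\mu\le x<\nu$.
Every term is nonnegative, except that the last one is $-1$ when $n=p\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
By Theorem~\ref{thm:pack}, Lemma~\ref{lem:neg} and \eqref{eq:c},
\begin{equation}\label{eq:rough}
f(G)\ge c(\nu,y_\nu)-(\nu-1)\ \text{ if }a_\nu\ge0,\qquad
f(G)\ge c(\mu,y_\mu)-\mu\ \text{ if }a_\nu<0.
\end{equation}
For the second bound we used $q_r(a_\mu)=0$. Both bounds are at least $\phi-(k-1)$.
\end{proof}

The next lemma shows that for $m=t_r(n)+1$ the second term in Theorem~\ref{thm:pack}(ii) is never below $\phi$.

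\begin{lem}\label{lem:thr}
Let $m=t_r(n)+1$ and $1\le x\le k$, and suppose that $a_x\ge0$. Then $\phi\le X(x)+q_r(a_x+1)$.
If $a_x\le r$, then $\phi\le X(x)$ unless $x=4$, $r\ge4$ and $n\ge5p+2$.
\end{lem}

\begin{proof}
Write $y,g,b$ for $y_x,g_x,b_x$, and put $c=c(x,y)$.
By \eqref{eq:c}, the first assertion says that $\phi\le c-g+b$.
It implies the second when $a_x<r$. When $a_x=r$, we have $b=1$ and the second assertion says that $\phi\le c-g$.
The pair $(x,y)$ is feasible, so we may assume that $g\ge1$, and hence $x\ge2$.

Let $\beta_i=t_r(n-i+1)-t_r(n-i)=n-i-\fl{(n-i)/r}$.
Then $0\le\beta_i-\beta_{i+1}\le1$ and $xy=1+g+\sum_{i=1}^x\beta_i$. Hence
\begin{equation}\label{eq:beta}
y-\beta_x\le\frac{g+1}x+\frac{x-1}2,
\end{equation}
with equality only if $\beta_i=\beta_x+x-i$ for all $i\le x$.

If $y-\beta_x\le g$, then $(x-1,y)$ is feasible. So $\phi\le c-(x-1)\le c-g$, and we are done.

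Otherwise $y-\beta_x\ge g+1$, and \eqref{eq:beta} gives $x\ge2g+2\ge4$.
By \eqref{eq:beta} again, $y-\beta_x\le x/2$, and if equality holds then $\beta_{x-1}=\beta_x+1$.
In either case
\[
(y-\beta_x)+(y-\beta_{x-1})\le x-1\le x-2+g.
\]
This says that $(x-2)(y+1)\ge1+\sum_{i=1}^{x-2}\beta_i$, so $(x-2,y+1)$ is feasible. Therefore
\[
\phi\le c-(2x-3)+\fl{y/r}=c-(x-3)+b.
\]
As $x-3\ge2g-1\ge g$, the first assertion follows.

If $a_x=r$, we also obtain $\phi\le c-g$, unless $g=1$ and $x=4$.
In that case $y=5r$ and equality holds in \eqref{eq:beta}, so $\beta_1=5r+1$ and $\beta_1-\beta_4=3$.
The first equation gives $\fl{(n-1)/r}\ge5$, and then $n\ge5r+7=5p+2$.
The second gives $\fl{(n-1)/r}=\fl{(n-4)/r}$, so $r\ge4$.
\end{proof}

The following comparison is a direct calculation, carried out in Appendix~\ref{app:A}.

\begin{lem}\label{lem:calc}
Let $n=pk$ with $k\ge2$, and let $m=t_r(n)+1$.
If $k\le\min\{6,r\}$ or $k=p\le4$, then $\phi=X(k)+1$. Otherwise $\phi\le X(k)$.
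\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=t_r(n)+1$. If $a_\nu\ge0$, then $f(G)\ge\phi$ by Theorem~\ref{thm:pack}(ii) and Lemma~\ref{lem:thr}.

Suppose that $a_\nu<0$ and $n\ne p\nu$, and take $\mu$ from Lemma~\ref{lem:neg}.
Then $f(G)\ge X(\nu)\ge X(\mu)$.
By Lemma~\ref{lem:thr}, $X(\mu)\ge\phi$ unless $\mu=4$, $r\ge4$ and $n\ge5p+2$.
In that case $X(4)\ge\phi-q_r(r+1)=\phi-1$ and $\Delta(n-4p)\ge\Delta(p+2)=1$.
The later terms in \eqref{eq:Delta} are nonnegative, so $X(\nu)\ge X(5)\ge\phi$.

It remains to consider $n=pk$ with $\nu=k\ge2$. Here $f(G)\ge X(k)=q_p(n)-d$.
Outside the cases listed in Lemma~\ref{lem:calc}, this gives $f(G)\ge\phi$. In those cases it gives $f(G)\ge\phi-1$.
If $k=3\le r$, then $d=5$, and Theorem~\ref{thm:pack}(iv) improves the bound to $\phi$.
The other cases listed in Lemma~\ref{lem:calc} are precisely the exceptions in Theorem~\ref{thm:main}.
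For them, \eqref{eq:exc} shows that $\phi-1$ is attained.
\end{proof}

For Theorem~\ref{thm:all}(ii), we show that a pair with small $b_x$ is far from optimal.

\begin{lem}\label{lem:slack}
Let $d\ge100k^{3/2}$. If $(x,y_x)$ is feasible and $0\le b_x<10\sqrt x$, then $\phi\le c(x,y_x)-x$.
\end{lem}

\begin{proof}
Put $y=y_x$, $b=b_x$, $u=n-x-y$ and $i=k-x$.
From $100k^{3/2}\le d<\eps(k)\le k(k+1)$ we get $k>9000$.
Since $pi\le n-px=u+a_x<u+r(b+1)$, we have $i<u/3+b+1$. Hence
\[
100k^{3/2}\le d=\eps(i)+xu+g_x\le k(i+u+1)<k(4u/3+b+2),
\]
and so $u>66\sqrt k$.
Next, $xy>t_r(n)-t_r(n-x)\ge x(n-x)(r-1)/r\ge x(r-1)k$.
Thus $x+b+1>y/r>k/2$, which forces $x>169$.

Let $\ell=\fl{\sqrt x}\ge13$ and $(x',y')=(x-\ell,\,y+\ell-13)$, so that $n-x'-y'=u+13$.
By \eqref{eq:E},
\[
E(x)-E(x')\le\ell\,\frac{n-px+p\ell}{r}\le\ell\Big(\frac u2+b+1+\frac{3\ell}2\Big).
\]
Therefore
\[
\big(E(x')-x'(u+13)\big)-\big(E(x)-xu\big)\ge\ell\Big(\frac u2-b-1-\frac{3\ell}2\Big)-13x\ge20\ell\sqrt x-13x>0.
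\]
So $(x',y')$ is feasible. Finally, by \eqref{eq:q},
\[
c(x',y')-c(x,y)\le(\ell-13)(x+b+\ell)-\ell(x-\ell)\le-13x+\ell(b+2\ell)\le-x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
If $b_\nu\ge10\sqrt\nu$, use Theorem~\ref{thm:pack}(iii).
Otherwise combine \eqref{eq:rough} with Lemma~\ref{lem:slack}.
The lemma is applied to $x=\nu$ if $a_\nu\ge0$, and to $x=\mu$, for which $b_\mu\le1$, if $a_\nu<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:pack}}\label{sec:pack}

We first outline the argument.
Balogh and Liu \cite{BL} count saturating edges relative to a maximum packing of cliques.
The refined choice of packing below, and the switching idea in Lemma~\ref{lem:switch}, are due to He, Ma, Ma and Ye \cite{HMMY}; they are also used in \cite{WYZ}.
Carried out in integers, this count falls short of $c(\nu,y_\nu)$ by at most the remainder $g_\nu<\nu$.
Our task is to recover that remainder from saturating edges which the count misses.
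We find them by using pairs of cliques joined by the largest possible number of edges, since each clique of such a pair inherits saturating edges from the other.

Choose a family $\cR$ of $\nu$ disjoint $p$-cliques so that the graph $H$ induced by the remaining $h=n-p\nu$ vertices has as many edges as possible.
The graph $H$ is $K_p$-free. We refer to $H$ and the members of $\cR$ as \emph{blocks}.
Let $\sigma(H)$ be the number of saturating edges of $G$ inside $H$, and let $\sigma(S,T)$ be the number between disjoint sets $S$ and $T$.
A set is \emph{saturating} if all its pairs are saturating edges.

For a $p$-clique $R$ and $v\in R$, let $A_v(R)$ be the common neighborhood of $R\setminus\{v\}$ in $G$. Note that $v\in A_v(R)$.
We call these $p$ sets the \emph{classes} of $R$ and write $A(R)$ for their union.
As $G$ is $K_{p+1}$-free, the classes are disjoint saturating sets.
Vertices of $A(R)$ have $p-1$ neighbors in $R$, and all other vertices have at most $p-2$.
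So for every set $T$ disjoint from $R$,
\begin{equation}\label{eq:basic}
\sigma(R,T)\ge|A(R)\cap T|\ge e(R,T)-(p-2)|T|.
\end{equation}
For distinct $R,R'\in\cR$ define
\begin{align*}
\alpha(R)&=e(R,H)-(p-2)h\le h,&\omega(R,H)&=\sigma(R,H)-\alpha(R),\\
\delta(R,R')&=p(p-1)-e(R,R')\ge0,&\omega(R,R')&=\sigma(R,R')-p+\delta(R,R').
\end{align*}
By \eqref{eq:basic}, all values of $\omega$ are nonnegative. Let $W$ be their sum over all unordered pairs of blocks.
The case of equality in \eqref{eq:basic} gives the following fact.
\begin{itemize}
\item[$(\ast)$] Let $R\in\cR$ and let $T$ be another block with $\omega(R,T)=0$. Then every vertex of $T$ that forms a saturating edge with a vertex of $R$ lies in $A(R)$.
\end{itemize}

Write $\sum\alpha$ and $\sum\delta$ for the sums over all members and all unordered pairs of $\cR$, and let $\alpha^*=\max_R\alpha(R)$. We have
\begin{align*}
m&=e(H)+\binom p2\nu^2+(p-2)\nu h+\sum\alpha-\sum\delta,\\
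t_r(n-\nu)&=t_r(h)+\binom r2\nu^2+(r-1)\nu h.
\end{align*}
Since $e(H)\le t_r(h)$, it follows that
\begin{equation}\label{eq:Z}
Z(\nu)\le\sum\alpha-\sum\delta,
\end{equation}
with equality if $h=0$.
In particular $a_\nu\le\alpha^*\le h$, so $(\nu,y_\nu)$ is feasible.
Counting saturating edges by blocks, we get
\begin{equation}\label{eq:f}
f(G)=p\binom\nu2+\sum\alpha-\sum\delta+W+\sigma(H)\ge X(\nu)+W+\sigma(H).
\end{equation}
This proves Theorem~\ref{thm:pack}(i).

\begin{lem}\label{lem:switch}
For each $R\in\cR$ there is a $p$-clique $Q\subseteq R\cup H$ such that $|A(Q)\cap H|\ge\alpha(R)$, and $A_v(Q)\cap H=\emptyset$ for every $v$ in the nonempty set $Q\cap R$.
Consequently $\sigma(H)\ge q_r(\max\{\alpha^*,0\})$.
\end{lem}

\begin{proof}
Choose a $p$-clique $Q\subseteq R\cup H$ with as many vertices in $H$ as possible. It meets $R$ because $H$ is $K_p$-free.
If $v\in Q\cap R$, then a vertex of $A_v(Q)\cap H$ could replace $v$, so there is no such vertex.

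Let $H'=(R\cup H)\setminus Q$. The choice of $\cR$ gives $e(H')\le e(H)$, and hence $e(Q,H')\ge e(R,H)$.
By \eqref{eq:basic}, $A(Q)$ contains at least $\alpha(R)$ vertices of $H'$. It also contains $Q$.
So it has at least $\alpha(R)+p$ vertices in $R\cup H$, and at least $\alpha(R)$ in $H$.
The latter lie in at most $r$ classes, which gives the last assertion.
\end{proof}

Call $R,R'\in\cR$ \emph{parallel} if $\delta(R,R')=0$.
In this case $R'\subseteq A(R)$, and each class of $R$ contains exactly one vertex of $R'$.

\begin{lem}\label{lem:par}
Let $R,R'\in\cR$ be distinct.
\begin{itemize}
\item[(a)] If $R$ and $R'$ are parallel, then $\sigma(R',T)\ge|A(R)\cap T|$ for every block $T\ne R'$.
In particular, $\sigma(R',R'')\ge p$ if $R''\ne R'$ is also parallel to $R$.
\item[(b)] If $\delta(R,R')\le1$, then $\sigma(R,R')\ge p$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each vertex of $A(R)\cap T$ forms a saturating edge with the vertex of $R'$ in its class.

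(b) By \eqref{eq:basic} we may assume that $\delta(R,R')=1$.
Then there are $p+1$ non-edges between $R$ and $R'$, and they cover $R\cup R'$.
So one vertex $v\in R$ has two non-neighbors in $R'$, and each other vertex of $R$ lies in $A(R')$ and gives a saturating edge.
Only one vertex of $R'$ has two non-neighbors in $R$.
Hence one of the non-neighbors of $v$ lies in $A_v(R)$, and it gives a saturating edge at $v$.
\end{proof}

\begin{lem}\label{lem:equal}
If $\alpha^*=a_\nu\ge0$, then $f(G)\ge c(\nu,y_\nu)$.
\end{lem}

\begin{proof}
By \eqref{eq:Z},
\begin{equation}\label{eq:small}
\sum\delta+\sum_{R\in\cR}(\alpha^*-\alpha(R))\le g_\nu\le\nu-1.
\end{equation}
Suppose that $\delta(R,R')\ge2$.
By \eqref{eq:small}, at most $\nu-3$ of the other $\nu-2$ cliques fail to be parallel to both $R$ and $R'$. So some clique is parallel to both.
Lemma~\ref{lem:par} now shows that $\sigma(R,R')\ge p$ for every pair in $\cR$.

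Suppose that $\alpha(R)<\alpha^*$. Then $R$ is parallel to some $R'$ with $\alpha(R')=\alpha^*$.
Indeed, otherwise each of the $\nu$ cliques $R'$ would contribute at least one to \eqref{eq:small}, through $\delta(R,R')$ or through $\alpha^*-\alpha(R')$.
By Lemma~\ref{lem:par}(a), it follows that $\sigma(R,H)\ge\alpha^*$ for every $R\in\cR$.

With Lemma~\ref{lem:switch} we obtain $f(G)\ge p\binom\nu2+\nu a_\nu+q_r(a_\nu)=c(\nu,y_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}(ii) and (iv)]
For (ii), either Lemma~\ref{lem:equal} applies or $\alpha^*\ge a_\nu+1$.
In the second case, use \eqref{eq:f} and Lemma~\ref{lem:switch}.

For (iv), we have $h=0$ and $\sum\delta=-Z(3)=5$. By \eqref{eq:f} it is enough to show that $W>0$.
If some value of $\delta$ is $1$, this follows from Lemma~\ref{lem:par}(b).
Otherwise one of the three values is $0$ and the other two differ, say $\delta(R_1,R_2)=0$ and $\delta(R_1,R_3)<\delta(R_2,R_3)$.
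Lemma~\ref{lem:par}(a) and \eqref{eq:basic} give $\sigma(R_2,R_3)\ge p-\delta(R_1,R_3)$. Thus $\omega(R_2,R_3)>0$.
\end{proof}

Part (iii) needs one more tool, which will be used again in Section~\ref{sec:top}.
It says that when $W$ is small, the classes of many cliques merge into $p$ saturating sets.

\begin{lem}\label{lem:merge}
Let $\cP\subseteq\cR$ satisfy $|\cP|\ge W+6$.
Suppose that any two cliques $R,R'\in\cP$ with $\omega(R,R')=0$ are parallel.
Then $S=\bigcup_{R\in\cP}A(R)$ has a partition into saturating sets $S_0,\dots,S_r$, and
\begin{equation}\label{eq:merge}
Z(\nu)\le|\cP|\,(|S|-p\nu)+\sum_{R\in\cR\setminus\cP}\alpha(R).
\end{equation}
If each member of $\cP$ has exactly one class disjoint from $H$, then we may take $|S_0|\le\nu$.
\end{lem}

\begin{proof}
Let $\cF$ consist of $H$ and at most five members of $\cR$.
Since $|\cP\setminus\cF|>W$, some $R\in\cP\setminus\cF$ has $\omega(R,T)=0$ for all $T\in\cF$. Call such an $R$ \emph{clean} for $\cF$.
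It is parallel to each $R'\in\cF\cap\cP$.
Suppose that $w\in A(R')$ lies in a block of $\cF$, and let $v$ be the vertex of $R$ in the same class of $R'$ as $w$.
Then $vw$ is saturating, so $(\ast)$ gives
\begin{equation}\label{eq:clean}
w\in A_v(R).
\end{equation}

Fix $R_0\in\cP$ and number its classes $0,\dots,r$.
This numbers the vertices, and hence the classes, of every clique parallel to $R_0$.
If two such cliques are parallel to each other, then vertex $i$ of one lies in class $i$ of the other, because their vertices numbered $i$ are non-adjacent.

Let $w\in S$, say $w\in A(R')$ with $R'\in\cP$.
Choose $R_w$ clean for the family consisting of $H$, $R_0$, $R'$ and the block of $w$.
Then $R_w$ is parallel to $R_0$, and $w\in A(R_w)$ by \eqref{eq:clean}.
Put $w$ in $S_i$ if it lies in class $i$ of $R_w$.
Given $w,w'\in S_i$, choose $R$ clean for $H$, $R_0$, $R_w$, $R_{w'}$ and the blocks of $w$ and $w'$.
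By \eqref{eq:clean}, both vertices lie in class $i$ of $R$. So $S_i$ is saturating.

Now suppose that each member of $\cP$ has exactly one class disjoint from $H$, and let this be class $0$ for $R_0$.
If $w\in S_0\cap H$, choose $R$ clean for $\{H,R_0,R_w\}$.
By \eqref{eq:clean}, class $0$ of $R$ contains $w$, and for $i\ge1$ class $i$ of $R$ contains the vertices of $H$ in class $i$ of $R_0$.
Then every class of $R$ meets $H$, a contradiction.
So the independent set $S_0$ is covered by the $\nu$ cliques of $\cR$, and $|S_0|\le\nu$.

Finally, put $J=\sum_{R'\in\cR\setminus\cP}|R'\setminus S|$, so that $|S|-p\nu=|S\cap H|-J$.
For $R\in\cP$, \eqref{eq:basic} gives $\alpha(R)\le|S\cap H|$ and $\sum_{R'\in\cR\setminus\cP}\delta(R,R')\ge J$.
Substituting these in \eqref{eq:Z} proves \eqref{eq:merge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pack}(iii)]
Write $a=a_\nu$ and $b=b_\nu$, so that $\nu\le b^2/100$.
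Suppose that $f(G)<c(\nu,y_\nu)$. By \eqref{eq:c} and \eqref{eq:f},
\begin{equation}\label{eq:waste}
W+\sigma(H)-q_r(a)<\nu.
\end{equation}
Lemma~\ref{lem:equal} gives $\alpha^*>a$, and Lemma~\ref{lem:switch} gives $\sigma(H)\ge q_r(a)+b(\alpha^*-a)$.
Hence $W<\nu-b$ and $\alpha^*-a<\nu/b\le b/100$. In particular $b>100$.
By \eqref{eq:Z},
\[
\sum\delta+\sum_{R\in\cR}(\alpha^*-\alpha(R))<\nu(\alpha^*-a+1)<\nu b/50.
\]
By averaging, some $R^*\in\cR$ satisfies
\begin{equation}\label{eq:star}
\alpha^*-\alpha(R^*)+\sum_{R\ne R^*}\delta(R^*,R)<b/25.
\end{equation}
Let $\cP=\{R\in\cR:\alpha(R)\ge\alpha^*-b/10\}$, which contains $R^*$.
We check the three hypotheses of Lemma~\ref{lem:merge}.

\medskip\noindent\emph{Claim 1. $|\cP|\ge W+6$.}

Fewer than $b/25$ of the other cliques are not parallel to $R^*$.
If $R\notin\cP$ is parallel to $R^*$, then Lemma~\ref{lem:par}(a) gives $\omega(R,H)\ge\alpha(R^*)-\alpha(R)>3b/50$.
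There are at most $50W/(3b)<b/6$ such cliques.
So $|\cP|>\nu-b/4>W+3b/4$, proving the claim.

\medskip\noindent\emph{Claim 2. Each $R\in\cP$ has one class disjoint from $H$, and each of its other classes has at least $b/2$ vertices in $H$.}

Consider $r$ disjoint saturating sets in $H$, with sizes $n_1,\dots,n_r$ whose sum is at least $a-b/10$. By \eqref{eq:qb},
\begin{equation}\label{eq:conv}
\sum_i\binom{n_i}2=q_r(a)+b\Big(\sum_in_i-a\Big)+\sum_i\binom{n_i-b}2\ge q_r(a)-\frac{b^2}{10}+\sum_i\binom{n_i-b}2.
\end{equation}
Each term of the last sum is nonnegative, and exceeds $b^2/8$ if $n_i<b/2$.
So \eqref{eq:waste} forces $n_i\ge b/2$ for all $i$.

Apply this to the classes of the clique $Q$ given by Lemma~\ref{lem:switch}.
We see that $r$ of them meet $H$, so $Q\cap R$ is a single vertex $v$.
A vertex $w\in A_v(R)\cap H$ would be non-adjacent to $v$, and hence outside $Q$.
Then $Q$ and $(R\setminus\{v\})\cup\{w\}$ would be disjoint $p$-cliques in $R\cup H$, contrary to the definition of $\nu$.
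Thus $A_v(R)\cap H=\emptyset$.
The other $r$ classes of $R$ have at least $\alpha(R)$ vertices in $H$ in total, and the claim follows from \eqref{eq:conv}.

\medskip\noindent\emph{Claim 3. If $R,R'\in\cP$ and $\omega(R,R')=0$, then $R$ and $R'$ are parallel.}

Suppose that $\delta=\delta(R,R')>0$. Then $\delta\ge2$ by Lemma~\ref{lem:par}(b).
By \eqref{eq:basic}, $|A(R)\cap R'|=|A(R')\cap R|=p-\delta$.
So at least two vertices of $R$ lie outside $A(R')$.
By Claim 2, one of them, say $v$, has $|A_v(R)\cap H|\ge b/2$.

We show that $A_v(R)\cap H$ is disjoint from $A(R')$.
Suppose that $w$ lies in both, and let $R''=(R\setminus\{v\})\cup\{w\}$.
Since $w$ has more neighbors in $R'$ than $v$ has, \eqref{eq:basic} gives $|A(R'')\cap R'|>p-\delta$.
Hence some $z\in R'$ lies in $A(R'')$ but not in $A(R)$.
The non-neighbor of $z$ in $R''$ is not $w$, since otherwise $z\in A_v(R)$.
So $z$ forms a saturating edge with a vertex of $R$, contradicting $(\ast)$.

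We can therefore count the pairs in $A_v(R)\cap H$ in addition to those in the classes of $R'$.
By \eqref{eq:conv},
\[
\sigma(H)-q_r(a)\ge\binom{b/2}2-\frac{b^2}{10}>\frac{b^2}{100}\ge\nu.
\]
This contradicts \eqref{eq:waste} and proves the claim.

\medskip
Now take $S,S_0,\dots,S_r$ from Lemma~\ref{lem:merge}.
We have $|S\cap H|\ge\alpha^*$. By \eqref{eq:basic} and \eqref{eq:star}, fewer than $b/25$ vertices outside $H$ are missing from $S$.
So $|S|-p\nu>\alpha^*-b/25>\alpha(R)$ for every $R\notin\cP$.
Then \eqref{eq:merge} gives $Z(\nu)\le\nu(|S|-p\nu)$, that is, $|S|\ge p\nu+a$.
With $x=|S_0|\le\nu$ we obtain
\[
f(G)\ge\binom x2+q_r(p\nu+a-x)\ge\binom\nu2+q_r(r\nu+a)=c(\nu,y_\nu).
\]
The second inequality holds because, by \eqref{eq:q}, the middle expression decreases in $x$ on $[0,\nu]$.
This contradiction completes the proof of Theorem~\ref{thm:pack}.
\end{proof}

\section{Proofs of Theorem \ref{thm:all}(iii) and Theorem \ref{thm:sharp}(ii)}\label{sec:top}

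We keep the notation of Section~\ref{sec:pack} and put $i=k-\nu$. Both results follow from one lemma.

\begin{lem}\label{lem:top}
Let $j\ge1$ be an integer with $18j^2\le k$ and $d\le jk$. Suppose that
\[
f(G)<q_p(n-j+1)\qquad\text{and}\qquad f(G)\le q_p(n)-d+k-17j^2.
\]
Then there is $\cP\subseteq\cR$ with $|\cP|\ge\nu-4j\ge k/4$ such that $S=\bigcup_{R\in\cP}A(R)$ has at most $n-j$ vertices, and
\begin{equation}\label{eq:top}
d\ge\eps(i)+|\cP|\,j+\sum_{R\in\cR\setminus\cP}(h-\alpha(R)).
\end{equation}
\end{lem}

\begin{proof}
From $Z(\nu)=m-E(\nu)+\nu h$ and \eqref{eq:Z} we get
\begin{equation}\label{eq:def}
d-\eps(i)=\nu h-Z(\nu)\ge\sum\delta\ge0.
\end{equation}
Thus $i^2\le2jk\le k^2/4$, so $\nu\ge k/2$ and $d/\nu\le2j$.
It follows that $h-a_\nu\le2j$, and that some $R^*\in\cR$ has $\sum_{R\ne R^*}\delta(R^*,R)\le4j$.
Let $\cP$ consist of $R^*$ and the cliques parallel to it. Then $|\cP|\ge\nu-4j\ge k/4$.
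By Lemma~\ref{lem:par}, $\omega(R,R')\ge\delta(R,R')$ for all distinct $R,R'\in\cP$.
To apply Lemma~\ref{lem:merge}, it remains to bound $W$.

We have $q_p(n)+\eps(i)=c(\nu,n-\nu)=p\binom\nu2+\nu h+q_r(h)$. Together with \eqref{eq:def}, this gives
\[
X(\nu)=q_p(n)-d+2\eps(i)-q_r(h).
\]
Since $h<p(i+1)$ and $\alpha^*\ge h-2j$, Lemma~\ref{lem:switch} gives
$\sigma(H)\ge q_r(h)-2jh/r\ge q_r(h)-3j(i+1)$.
Now \eqref{eq:f} and \eqref{eq:eps} yield
\[
W\le k-17j^2-i(i+1)+3j(i+1)=\nu-17j^2+(3ji-i^2)+3j\le\nu-11j^2.
\]
So $|\cP|\ge W+6$, and Lemma~\ref{lem:merge} applies.
It gives $f(G)\ge q_p(|S|)$, and therefore $|S|\le n-j$.
Finally $|S|-p\nu\le h-j$, so \eqref{eq:top} follows from \eqref{eq:merge} and \eqref{eq:def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(iii)]
The hypothesis implies that $18j^2\le k$.
Let $u=j-1$, $x=\fl{(n-u)/p}$ and $y=n-u-x$. Then $1\le x\le k$ and $c(x,y)=q_p(n-u)$.
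Since $n-px\le u+r$, \eqref{eq:E} gives $\eps(k-x)\le(k-x)u$.
So $\eps(k-x)+xu\le ku\le d$, and $(x,y)$ is feasible by \eqref{eq:feas}. Thus $\phi\le q_p(n-j+1)$.

Suppose that $f(G)<q_p(n-j+1)$. By \eqref{eq:q},
\[
f(G)<q_p(n)-(j-1)(k-j)\le q_p(n)-d+k-17j^2.
\]
Lemma~\ref{lem:top} then gives
$d\ge\binom{i+1}2+(k-i-4j)j\ge jk-9j^2/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $G$ be extremal. By \eqref{eq:exc} and \eqref{eq:gap}, we have $f(G)\le q_p(n)-d<q_p(n-j+1)$.
So Lemma~\ref{lem:top} applies; let $\cP$ and $S$ be as given there.
Suppose that $G$ is obtained by deleting $L$ edges from a blow-up of $B_p$, and let $Y=U_1\cup\dots\cup U_r$.

No vertex of $Y$ lies in a $p$-clique. So $Y\subseteq H$, and $Y$ is disjoint from every $A(R)$.
Hence $h-\alpha(R)\ge|Y|$ for all $R\in\cR$.
A vertex outside $S\cup Y$ has $p-1$ neighbors in each $R\in\cP$ in the blow-up, but at most $p-2$ in $G$.
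There are therefore at most $L/|\cP|$ such vertices, and $|Y|\ge j-L/|\cP|$.
Now \eqref{eq:top} gives
\[
d\ge\eps(i)+(k-i)j-4jL/|\cP|.
\]
By \eqref{eq:eps} and $q_r(i)\ge i^2/(2r)-i/2$, we have $\eps(i)\ge pi^2/(2r)$.
Hence $\eps(i)-ij\ge-rj^2/(2p)$.
As $d=jk-j^2/2$, it follows that $4jL/|\cP|\ge j^2/(2p)$.
Thus $L\ge j|\cP|/(8p)\ge jk/(32p)$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

Theorem~\ref{thm:main} settles the problem completely for $m=\ex(n,K_p)+1$.
For general $m$, Theorem~\ref{thm:all} gives the exact value unless $d<100k^{3/2}$ and $jk-18j^2<d<jk$ for some integer $j\ge1$.
In these remaining intervals we have, in general, determined $f_{p+1}(n,m)$ only to within $k-1$.
The first interval, $j=1$, is covered by Qi's theorem \cite{Q}.
Theorem~\ref{thm:sharp} shows that a complete answer must involve graphs other than blow-ups of $B_p$, and it would be interesting to identify them.

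We have not optimized the constants $100$ and $18$.
The best possible values lie in $[\sqrt2,100]$ and $[1/2,18]$, respectively.

\begin{thebibliography}{99}
\bibitem{BL} J. Balogh and H. Liu, On the number of $K_4$-saturating edges, \emph{J. Combin. Theory Ser. B} 109 (2014); arXiv:1312.5248.
\bibitem{BN} B. Bollob\'as and V. Nikiforov, Books in graphs, \emph{European J. Combin.} 26 (2005), 259--270.
\bibitem{CH1} X. Chen and C. He, Asymptotic stability of clique-saturating edges near Tur\'an thresholds, arXiv:2610.40696.
\bibitem{CH2} X. Chen and C. He, The minimum number of graph-saturating edges, arXiv:2611.19750.
\bibitem{E} P. Erd\H os, Some of my old and new combinatorial problems, in \emph{Paths, Flows, and VLSI-Layout}, Algorithms Combin. 9, Springer, 1990, 35--45.
\bibitem{EHM} P. Erd\H os, A. Hajnal and J. W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.
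\bibitem{HMMY} J. He, F. Ma, J. Ma and X. Ye, The minimum number of clique-saturating edges, \emph{J. Combin. Theory Ser. B} (2023); arXiv:2201.03983.
\bibitem{Q} Y. Qi, Exact and asymptotic results on clique-saturating non-edges, arXiv:2612.19541.
\bibitem{T} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.
\bibitem{WYZ} X. Wang, J. Yang and R. Zheng, Clique-saturating non-edges throughout the Tur\'an range, arXiv:2608.25831.
\bibitem{Z} A. A. Zykov, On some properties of linear complexes (in Russian), \emph{Mat. Sb.} 24 (1949), 163--188.
\end{thebibliography}

\appendix

\section{Calculations for Lemma \ref{lem:calc}}\label{app:A}

Here $n=pk$, $d=\binom{k+1}2+q_r(k)-1$ and $X(k)=r\binom k2-(k-1)-q_r(k)$.
Write $y=rk-j$ with $0\le j\le rk$.
By \eqref{eq:eps} and \eqref{eq:feas}, a pair $(x,y)$ with $1\le x\le k$ is feasible if and only if
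\[
xj\le\binom{x+1}2-1+q_r(k)-q_r(k-x).
\]
The value $j=0$ is always allowed, so we need not consider $y>rk$.
By \eqref{eq:q}, $q_r(rk-j)=r\binom k2-j(k-1)+q_r(j)$.
Thus $\phi-X(k)$ is the minimum, over feasible choices, of
\[
\psi(x,j)=\binom x2-(j-1)(k-1)+q_r(j)+q_r(k).
\]
Note that $\psi(x,0)\ge1$.

\medskip\noindent\emph{Case 1: $k\le r$.}
The condition is $x\ge2j$.
For $j=1,2,3$ the choice $x=2j$ is best, and gives $\psi=1$, $7-k$ and $17-2k$.
So the minimum is $1$ if $k\le6$, and at most $0$ if $k\ge7$.

\medskip\noindent\emph{Case 2: $k=r+1=p$.}
Now $q_r(k)=1$, and the condition is $x\ge2j-1$.
We have $\psi(1,1)=1$ and $\psi(3,2)=5-k$.
If $k\le4$, then $j\le2$ and the minimum is $1$. If $k\ge5$, it is at most $0$.

\medskip\noindent\emph{Case 3: $k\ge r+2$.}
Let $l=\fl{(k-2)/r}\ge1$. The choice $(x,j)=(2,l+1)$ is feasible.
By \eqref{eq:qb}, $q_r(k-1)=l(k-1)-r\binom{l+1}2$. Also $q_r(l+1)\le\binom l2$. Therefore
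\[
\psi(2,l+1)=1+\Big\lfloor\frac{k-1}r\Big\rfloor+q_r(l+1)-r\binom{l+1}2\le2-(r-1)\binom{l+1}2.
\]
This is at most $0$ unless $r=2$ and $k\in\{4,5\}$.
For $r=2$ and $k=4$ we have $\psi(2,2)=0$.
For $r=2$ and $k=5$ the choice $(x,j)=(1,2)$ is feasible, and $\psi(1,2)=0$. \qed

\section{Calculations for Corollary \ref{cor:lin}}\label{app:B}

Fix $p$, let $n$ be large, and put $m=t_r(n)+1$.
We have $t_r(N)=\frac{r-1}{2r}N^2-\theta(N)$, where $\theta(N)=\frac{s(r-s)}{2r}$ and $s$ is the residue of $N$ modulo $r$.
Put $\lambda_x=\frac{r-1}{2r}(2n-x)$. Then
\[
y_x=\Big\lceil\lambda_x+\frac{1+\theta(n-x)-\theta(n)}x\Big\rceil.
\]
With $\rho_x=y_x-\lambda_x=O_p(1)$ and $F(x)=x^2/2+\lambda_x^2/(2r)$, we get
\begin{equation}\label{eq:expand}
c(x,y_x)=F(x)+\frac{\rho_x\lambda_x}r-\frac{x+\lambda_x}2+O_p(1).
\end{equation}
Let $M=4r^3+(r-1)^2=p(4p^2-11p+8)$.
The quadratic $F$ is minimized at $x_0=2(r-1)^2n/M<n/p$, where
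\[
\lambda_{x_0}=4r^2(r-1)n/M,\qquad F(x_0)=2(r-1)^2n^2/M.
\]
Moreover $F(x)\ge F(x_0)+(x-x_0)^2/2$.
So \eqref{eq:expand} is minimized at some $x=x_0+O_p(\sqrt n)$, and we may assume that $x$ is large.

In lowest terms, $(r-1)/(2r)$ has denominator $2r$ if $r$ is even and $r$ if $r$ is odd.
Let $\rho$ be the reciprocal of this denominator.
If $\lambda_x$ is not an integer, then $y_x=\lceil\lambda_x\rceil$, so $\rho_x\ge\rho$.
If $\lambda_x$ is an integer, then $n-x\equiv-n\pmod r$, so $\theta(n-x)=\theta(n)$ and $\rho_x=1$.
Among any $2r$ consecutive large values of $x$, one has $\rho_x=\rho$.
Moving $x$ away from $x_0$ changes the linear terms in \eqref{eq:expand} by only $O_p(|x-x_0|)$. Hence
\[
\phi=F(x_0)+\frac{\rho\lambda_{x_0}}r-\frac{x_0+\lambda_{x_0}}2+O_p(1).
\]
Here $\rho\lambda_{x_0}/r=\kappa(p-2)n/M$ and $(x_0+\lambda_{x_0})/2=(p-2)(2p^2-3p)n/M$.
The corollary now follows from Theorem~\ref{thm:main}. \qed

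\end{document}
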